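\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Wb}{\overline{W}^R}
\newcommand{\Mb}{\overline{M}^R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Fluid Limit Theorem\\ for ALOHA with Impatient Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In slotted ALOHA, a large population of users completes about $e^{-1}$ transmissions per slot. Under a heavier input, only abandonments keep the backlog under control. Frolkova, Foss and Zwart found the fluid limit of such a system with several classes of impatient customers. Most of their proof is devoted to the empty state, where the fluid equation is singular.

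We give a short, self-contained proof of their theorem under the same assumptions and for all initial states. One explicit test function shows that fluid limits leave zero at once, and the triangle inequality shows that the fluid model contracts the $L_1$-distance. Existence of fluid model solutions and their exponentially fast convergence to equilibrium are obtained along the way.
\end{abstract}

\section{Introduction}

The ALOHA protocol, introduced by Abramson~\cite{Abramson}, lets many users share one channel by transmitting at random. In its centralised slotted version, each of the $k$ users present makes an attempt with probability $1/k$, and a packet gets through when exactly one attempt is made. The chance of success tends to $e^{-1}$ as $k \to \infty$, so a larger arrival rate overloads the channel.

Frolkova, Foss and Zwart~\cite{FFZ} (see also the thesis~\cite{Remerova}) studied the overloaded channel with several classes of impatient customers. Their main result, \cite[Theorem~3]{FFZ}, states that the rescaled workload converges to the unique solution of an integral equation. The empty state causes two difficulties. First, a small population is served at a rate higher than $e^{-1}$, so one has to rule out that the workload lingers near zero. In~\cite{FFZ}, this is done by coupling with a single class model, constructing minorising Markov chains, and estimating their excursions and hitting times. Second, the fluid equation is discontinuous at zero. Uniqueness of the solution starting there is proved in~\cite{FFZ} through a family of auxiliary integral equations and monotone iterations.

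The empty state is also delicate in the related processor-sharing queue with impatience. It receives a separate treatment from Gromoll, Robert and Zwart~\cite{GRZ}, and it is excluded as an initial state in Loeser's recent multiclass extension~\cite{Loeser}.

In this paper, each of the two difficulties in~\cite{FFZ} is settled by one elementary inequality. For the first, we add a bounded correction to the total workload so that, abandonments aside, its one-step drift is uniformly positive in \emph{every} state. The fluid scaling erases the correction and keeps the drift bound. For the second, we check that the $L_1$-distance between two solutions cannot grow. Beyond basic measure theory, we use only the strong law of large numbers, Doob's maximal inequality and the Arzel\`a--Ascoli theorem. There are no couplings, hitting times or auxiliary equations, and zero and non-zero initial states are treated together.

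The proof in~\cite{FFZ} is the only earlier one known to us. From it we keep the martingale decomposition, the scheme ``compactness plus uniqueness'', and the distinction between workloads below and above a fixed level. Taking fluid limits path by path is standard, see Dai~\cite{Dai}, and so is the use of test functions with a drift of one sign, see~\cite{FMM}. Our uniqueness argument is an instance of the principle that order-preserving, mass-conserving dynamics do not expand the $L_1$-distance; see Crandall and Tartar~\cite{CT} and, for flow networks, Como, Lovisari and Savla~\cite{CLS}. What we add is the particular test function and the observation that this principle applies here. No result of these works is used in the proofs.

Sections~\ref{sec:model} and~\ref{sec:fluid} recall the stochastic and fluid models, and Section~\ref{sec:main} states the limit theorem. The properties of the fluid model are derived in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the limit theorem in Section~\ref{sec:proof3}.

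\paragraph{Notation}
We put $\mathbb{R}_+=[0,\infty)$ and $\mathbb{Z}_+=\{0,1,\ldots\}$. For $x,y \in \mathbb{R}^K$, we write $|x|=\sum_i |x_i|$ and $x \ast y=(x_1y_1,\ldots,x_Ky_K)$, and $x \leq y$ means that $x_i \leq y_i$ for all $i$. The Skorokhod space of c\`adl\`ag paths $\mathbb{R}_+ \to \mathbb{R}^K$ with the $J_1$-topology is $\mathcal{D}$. Weak convergence is denoted by $\Rightarrow$, and ``u.o.c.'' stands for ``uniformly on compact time intervals''.

\section{Stochastic model description}\label{sec:model}

The model and its assumptions are those of~\cite{FFZ}.

\paragraph{Stochastic assumptions and the protocol}
There are $K$ customer classes. The numbers of arrivals at times $n=1,2,\ldots$ form i.i.d.\ vectors $A(n) \in \mathbb{Z}_+^K$ with mean $\Lambda \in (0,\infty)^K$. Their coordinates may be dependent, and no higher moments are required. The workload $W(n) \in \mathbb{Z}_+^K$ counts the customers of each class present at time $n$.

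During the slot $[n,n+1)$, these customers attempt transmission independently, each with probability $1/|W(n)|$. If there is exactly one attempt, the customer who made it departs. Every other customer of class $i$ then abandons with probability $p_i>0$, independently of everything else. We put $p=(p_1,\ldots,p_K)$, $p_\ast=\min_i p_i$ and $p^\ast=\max_i p_i$.

\begin{assumption}\label{ass:input}
$\PP\{|A(1)| \geq 2\}>0$.
\end{assumption}

\begin{assumption}\label{ass:overload}
$|\Lambda|>e^{-1}$.
\end{assumption}

\paragraph{Workload dynamics}
Let $h(0)=0$, $h(1)=1$ and $h(k)=(1-1/k)^{k-1}$ for $k \geq 2$, so that $h(k) \to e^{-1}$. For $x \in \mathbb{R}_+^K \setminus \{0\}$, let $m(x)=x/|x|$, and let $m(0)=\Lambda/|\Lambda|$. The workload is a Markov chain. Given the past and $W(n)=x$,
\begin{equation}\label{eq:step}
W(n+1)=x+A-T-I,
\end{equation}
where
\begin{itemize}
\item the arrival vector $A=A(n+1)$ is independent of the past and of $(T,I)$;
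\item the transmission vector $T$ is the $i$-th unit vector with probability $h(|x|)\,m_i(x)$, $i=1,\ldots,K$, and is zero otherwise;
\item given $T$, the abandonment counts $I_i$ are independent and binomial with parameters $x_i-T_i$ and $p_i$.
\end{itemize}
In particular, $T+I \leq x$, $|T| \leq 1$ and $\EE|T|=h(|x|)$.

\section{Fluid model}\label{sec:fluid}

The deterministic counterpart of~\eqref{eq:step} is driven by the vector field
\[
F(x)=\Lambda-e^{-1}m(x)-p \ast x, \qquad x \in \mathbb{R}_+^K.
\]

\begin{definition}
A \emph{fluid model solution} (FMS) with initial state $z^0 \in \mathbb{R}_+^K$ is a continuous function $z \colon \mathbb{R}_+ \to \mathbb{R}_+^K$ such that $z(t) \neq 0$ for all $t>0$ and
\begin{equation}\label{eq:fluid}
z(t)=z^0+\int_0^t F(z(s))\,ds, \qquad t \geq 0.
\end{equation}
\end{definition}

The next two statements are Theorems~1 and~2 of~\cite{FFZ}, with exponential bounds added.

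\begin{theorem}\label{th:unique}
Under Assumption~\ref{ass:overload}, exactly one FMS starts from each $z^0 \in \mathbb{R}_+^K$. Any two FMS's $z$ and $\widetilde{z}$ satisfy
\begin{equation}\label{eq:contraction}
|z(t)-\widetilde{z}(t)| \leq e^{-p_\ast t}\,|z(0)-\widetilde{z}(0)|, \qquad t \geq 0.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:equilibrium}
Under Assumption~\ref{ass:overload}, there is exactly one constant FMS, namely
\[
z^{\mathrm{e}}_i=\frac{\Lambda_i}{\theta+p_i}, \quad i=1,\ldots,K, \qquad \text{where $\theta>0$ solves} \quad \sum_{i=1}^K \frac{p_i\Lambda_i}{\theta+p_i}=|\Lambda|-e^{-1}.
\]
Every FMS satisfies $|z(t)-z^{\mathrm{e}}| \leq e^{-p_\ast t}\,|z(0)-z^{\mathrm{e}}|$ for $t \geq 0$.
\end{theorem}

\section{Main theorem}\label{sec:main}

For $R \geq p^\ast$, let $W^R$ be the workload in the model with abandonment probabilities $p_i/R$ in place of $p_i$. Its fluid scaled version is
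\[
\Wb(t)=\frac{1}{R}\,W^R(\lfloor Rt \rfloor), \qquad t \geq 0.
\]

\begin{theorem}[{\cite[Theorem~3]{FFZ}}]\label{th:main}
Suppose that Assumptions~\ref{ass:input} and~\ref{ass:overload} are satisfied and that $\Wb(0) \Rightarrow z^0$ along a sequence $R \to \infty$, where $z^0 \in \mathbb{R}_+^K$ is deterministic. Let $z$ be the FMS with initial state $z^0$. Then $\Wb \to z$ u.o.c.\ in probability, and hence $\Wb \Rightarrow z$ in $\mathcal{D}$.
\end{theorem}

\begin{remark}
Assumption~\ref{ass:input} cannot be dropped. A lone customer always transmits successfully, so if $|A(1)| \leq 1$ a.s.\ and $W^R(0)=0$, then $|W^R(n)| \leq 1$ for all $n$.
\end{remark}

\section{Proof of Theorem~\ref{th:unique}}\label{sec:proof1}

\textit{Contraction and uniqueness.}
Take $x,y \in \mathbb{R}_+^K \setminus \{0\}$ and put $\sigma_i=\sgn(x_i-y_i)$, with $\sgn 0=0$. We have
\[
|x|\,\bigl(m(x)-m(y)\bigr)=(x-y)-\bigl(|x|-|y|\bigr)\,m(y).
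\]
Since $|m(y)|=1$, the triangle inequality gives
\begin{equation}\label{eq:sign}
|x| \sum_{i=1}^K \sigma_i \bigl(m_i(x)-m_i(y)\bigr) \geq |x-y|-\bigl|\,|x|-|y|\,\bigr| \geq 0.
\end{equation}

Now let $u=z-\widetilde{z}$. By~\eqref{eq:fluid}, the functions $u_i$ and $|u_i|$ are locally Lipschitz, so all of them are differentiable at almost every $t>0$. At such a point, $|u_i|'=\sgn(u_i)\,u_i'$. (If $u_i(t)=0$, then $|u_i|$ has a minimum at $t$, and both sides vanish.) Hence, by~\eqref{eq:sign},
\[
|u|'=-\sum_{i=1}^K p_i|u_i|-e^{-1}\sum_{i=1}^K \sgn(u_i)\bigl(m_i(z)-m_i(\widetilde{z})\bigr) \leq -p_\ast|u| \qquad \text{a.e.}
\]
Thus the locally Lipschitz function $e^{p_\ast t}|u(t)|$ is non-increasing on $\mathbb{R}_+$. This proves~\eqref{eq:contraction} and, with it, uniqueness.

\medskip\noindent
\textit{Existence.}
Section~\ref{ssec:limit} constructs an FMS from any sequence of models satisfying the hypotheses of Theorem~\ref{th:main}, and does not presuppose that one exists. Such a sequence is always available: take independent Poisson arrivals with means $\Lambda_i$, and $W_i^R(0)=\lfloor Rz_i^0 \rfloor$. \qed

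\section{Proof of Theorem~\ref{th:equilibrium}}\label{sec:proof2}

As $\theta$ runs from $0$ to $\infty$, the sum $\sum_i p_i\Lambda_i/(\theta+p_i)$ decreases strictly and continuously from $|\Lambda|$ to $0$. So the root $\theta>0$ exists and is unique. By definition, $\Lambda-p \ast z^{\mathrm{e}}=\theta z^{\mathrm{e}}$, and summing the coordinates gives $e^{-1}=\theta|z^{\mathrm{e}}|$. Therefore $F(z^{\mathrm{e}})=0$, that is, $z^{\mathrm{e}}$ is a constant FMS. The remaining claims follow from~\eqref{eq:contraction} with $\widetilde{z} \equiv z^{\mathrm{e}}$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof3}

The hypotheses of Theorem~\ref{th:main} are in force throughout this section. After separating drift from noise in Section~\ref{ssec:repr}, we deduce the theorem from two lemmas in Section~\ref{ssec:limit}. The lemmas are proved in Sections~\ref{ssec:drift} and~\ref{ssec:noise}.

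\subsection{Workload representation}\label{ssec:repr}

For a function $f$ on $\mathbb{Z}_+^K$ of at most linear growth, define the drift and the noise by
\begin{align*}
D^Rf(x)&=\EE\bigl[f(W^R(1))-f(x) \bigm| W^R(0)=x\bigr],\\
M^R_f(n)&=f(W^R(n))-f(W^R(0))-\sum_{j=0}^{n-1}D^Rf(W^R(j)).
\end{align*}
The increments of $M_f^R$ have mean zero given the past. With $\Mb_f(t)=M_f^R(\lfloor Rt \rfloor)/R$, the last definition reads
\begin{equation}\label{eq:repr_f}
\frac{f(R\Wb(t))}{R}=\frac{f(R\Wb(0))}{R}+\int_0^{\lfloor Rt \rfloor/R} D^Rf\bigl(R\Wb(s)\bigr)\,ds+\Mb_f(t).
\end{equation}
For the identity map $f(x)=x$, we write $d^R$ and $\Mb$ in place of $D^Rf$ and $\Mb_f$. Then
\begin{equation}\label{eq:repr}
\Wb(t)=\Wb(0)+\int_0^{\lfloor Rt \rfloor/R} d^R\bigl(R\Wb(s)\bigr)\,ds+\Mb(t),
\end{equation}
where, by~\eqref{eq:step},
\[
d^R(x)=\Lambda-\EE T-\EE I=\Lambda-h(|x|)\,m(x)-\frac{p}{R} \ast \bigl(x-h(|x|)\,m(x)\bigr).
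\]
In particular,
\begin{equation}\label{eq:d_bounds}
d^R(x) \leq \Lambda \qquad \text{and} \qquad |d^R(x)| \leq |\Lambda|+1+p^\ast|x|/R.
\end{equation}
Since $h(k) \to e^{-1}$, and since $m$ is scale invariant and continuous away from zero,
\begin{equation}\label{eq:d_limit}
d^R(x^R) \to F(y) \qquad \text{whenever } x^R/R \to y \neq 0.
\end{equation}

\subsection{Relative compactness and limiting equations}\label{ssec:limit}

The first lemma is all that we need to know about the workload near zero. The second says that the noise disappears in the limit.

\begin{lemma}\label{lem:drift}
There are a constant $c>0$ and a function $V \colon \mathbb{Z}_+^K \to \mathbb{R}$ such that $V(x)-|x|$ is bounded and
\[
D^RV(x) \geq c-p^\ast|x|/R \qquad \text{for all } x \in \mathbb{Z}_+^K \text{ and all } R \geq p^\ast.
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
If $f \colon \mathbb{Z}_+^K \to \mathbb{R}$ is the sum of a linear function and a bounded function, then $\Mb_f \to 0$ u.o.c.\ in probability.
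\end{lemma}

We now prove the theorem. Only the law of each model matters, so we may place all models on one probability space. As $z^0$ is deterministic, $\Wb(0) \to z^0$ in probability. Lemma~\ref{lem:noise} applies to the coordinate functions and to $V$. Hence every subsequence of the given sequence has a further subsequence $\mathcal{R}$ along which, almost surely,
\begin{equation}\label{eq:good}
\Wb(0) \to z^0, \qquad \Mb \to 0 \ \text{ u.o.c.}, \qquad \Mb_V \to 0 \ \text{ u.o.c.}
\end{equation}
By the subsequence criterion for convergence in probability, it suffices to prove almost sure convergence of $\Wb$ along $\mathcal{R}$. Fix an outcome for which~\eqref{eq:good} holds. The rest of the argument is deterministic.

\medskip\noindent
\textit{Relative compactness.}
By~\eqref{eq:repr} and~\eqref{eq:d_bounds},
\[
0 \leq \Wb(t) \leq \Wb(0)+t\Lambda+\Mb(t).
\]
So the paths $\Wb$ are bounded on each compact interval, uniformly in $R \in \mathcal{R}$. By~\eqref{eq:d_bounds}, the same is true of the integrands in~\eqref{eq:repr}. The functions $Y^R(t)=z^0+\int_0^t d^R(R\Wb(s))\,ds$ therefore have a common Lipschitz constant on each compact interval, and $\Wb-Y^R \to 0$ u.o.c. By the Arzel\`a--Ascoli theorem, every subsequence of $\mathcal{R}$ has a further subsequence along which $\Wb$ converges u.o.c.\ to a continuous function $w \colon \mathbb{R}_+ \to \mathbb{R}_+^K$. Consider any such limit.

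\medskip\noindent
\textit{The limit does not vanish.}
Write~\eqref{eq:repr_f} with $f=V$ at two times $s<t$, subtract, and bound the integrand by Lemma~\ref{lem:drift}. Since $V(x)-|x|$ is bounded, $V(R\Wb)/R \to |w|$. Using~\eqref{eq:good}, we obtain in the limit
\[
|w(t)|-|w(s)| \geq \int_s^t \bigl(c-p^\ast|w(r)|\bigr)\,dr, \qquad 0 \leq s<t.
\]
Suppose that $w(t)=0$ for some $t>0$. Then the left-hand side is non-positive, whereas, by continuity of $w$, the right-hand side is positive for $s$ close to $t$. This contradiction shows that $w(t) \neq 0$ for all $t>0$.

\medskip\noindent
\textit{Limiting equations.}
Now~\eqref{eq:d_limit} shows that the integrand in~\eqref{eq:repr} tends to $F(w(s))$ for every $s>0$. By bounded convergence, $w$ satisfies~\eqref{eq:fluid}. So $w$ is an FMS with initial state $z^0$; in particular, one exists. By~\eqref{eq:contraction}, there is only one, and we call it $z$. All subsequential limits thus equal $z$, whichever outcome was fixed, and $\Wb \to z$ u.o.c.\ along $\mathcal{R}$ almost surely. \qed

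\subsection{Proof of Lemma~\ref{lem:drift}}\label{ssec:drift}

Put
\[
\rho=\tfrac12\,\PP\{|A(1)| \geq 2\}, \qquad \delta=\tfrac12\bigl(|\Lambda|-e^{-1}\bigr).
\]
Both numbers are positive by Assumptions~\ref{ass:input} and~\ref{ass:overload}. Choose an integer $L \geq 1$ such that $|\Lambda|-h(k) \geq \delta$ for all $k \geq L$, and define
\[
V(x)=g(|x|), \qquad
g(k)=\begin{cases} \rho^{L-k} & \text{if } 0 \leq k \leq L,\\ 1+k-L & \text{if } k \geq L. \end{cases}
\]
The function $g$ is positive and increasing on $\mathbb{Z}_+$, its increments are at most $1$, and $g(k)-k$ is bounded. Also $g(j) \geq 1+j-L$ for all $j \in \mathbb{Z}_+$, because the right-hand side is non-positive for $j<L$.

Fix $x$ and consider the step~\eqref{eq:step} of the $R$-th model. Let $k=|x|$ and $S=k+|A|-|T|$, so that the new total workload is $S-|I|$. Since $g(S-|I|) \geq g(S)-|I|$ and $\EE|I| \leq p^\ast k/R$,
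\[
D^RV(x) \geq \EE g(S)-g(k)-p^\ast k/R.
\]
If $k \geq L$, then
\[
\EE g(S)-g(k) \geq \EE(1+S-L)-(1+k-L)=|\Lambda|-h(k) \geq \delta.
\]
If $k<L$, we use that $S \geq k+1$ on the event $\{|A| \geq 2\}$, which has probability $2\rho$. As $g$ is positive and increasing,
\[
\EE g(S)-g(k) \geq 2\rho\,g(k+1)-g(k)=g(k) \geq \rho^L.
\]
The lemma follows with $c=\min\{\delta,\rho^L\}$. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}\label{ssec:noise}

The event $\{|\Wb(0)| \leq |z^0|+1\}$ has probability tending to one, and conditioning on it changes only the initial law. We may therefore assume that it always holds.

Fix $t,\varepsilon>0$. Suppose that $N^R$ is a martingale starting from zero whose first $\lfloor Rt \rfloor$ increments have second moments bounded by a constant $C$ not depending on $R$. By Doob's maximal inequality and orthogonality of the increments,
\begin{equation}\label{eq:doob}
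\PP\Bigl\{\max_{n \leq Rt}|N^R(n)|>\varepsilon R\Bigr\} \leq \frac{\EE\bigl[N^R(\lfloor Rt \rfloor)^2\bigr]}{\varepsilon^2R^2} \leq \frac{Ct}{\varepsilon^2R} \to 0.
\end{equation}
If $f$ is bounded, the increments of $M_f^R$ are at most $2\sup|f|$ in absolute value, and~\eqref{eq:doob} proves the claim.

By linearity, it remains to treat $f(x)=x_i$. In this case,
\[
M_f^R(n)=\sum_{j=1}^n\bigl(A_i(j)-\Lambda_i\bigr)-N^R(n),
\]
where the increments of the martingale $N^R$ are the class $i$ departures $T_i+I_i$ minus their conditional means given the past. By the strong law of large numbers, the sum is a.s.\ $o(n)$. Its maximal absolute value over $n \leq Rt$, divided by $R$, thus tends to zero in probability.

Given the past and $W^R(n)=x$, conditioning on $T_i$ yields
\[
\Var(T_i+I_i)=\Bigl(1-\frac{p_i}{R}\Bigr)^2\Var T_i+\frac{p_i}{R}\Bigl(1-\frac{p_i}{R}\Bigr)\EE(x_i-T_i) \leq 1+\frac{p_ix_i}{R}.
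\]
For $n \leq Rt$, we have $\EE W_i^R(n) \leq \EE W_i^R(0)+n\Lambda_i \leq R\,(|z^0|+1+t\Lambda_i)$. Hence~\eqref{eq:doob} applies to $N^R$ with $C=1+p_i(|z^0|+1+t\Lambda_i)$. \qed

\end{document}
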